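\documentclass[onecolumn,draftcls,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{\it Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Achievable corner point based on integer coset codes for the zero-error binary adder channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study zero-error communication over the two-user binary adder channel when one user signals at rate one. We prove that the other user can signal at a rate above $0.2566$. The largest rate known earlier is $0.2563$, due to Wiman, who improved on the rate $1/4$ of Kasami, Lin, Wei and Yamamura. The smaller codebook is the binary part of a coset of an integer lattice. We characterize the best corner point attainable by such codes as the largest normalized gap between the Shannon entropy and the min-entropy of a linear image of uniform bits. We then enlarge this gap with a positive density of sparse random checks. The exact corner point remains open.
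\end{abstract}

\section{Introduction}
\label{Sec:Introduction}
In the binary adder channel, two users transmit binary vectors and the receiver observes their sum over the integers. If a vanishing probability of error is tolerated, independent random codebooks achieve every rate pair with $R_1,R_2\le 1$ and $R_1+R_2\le 3/2$. If no error is tolerated, the two codebooks must form a uniquely decodable code pair (UDCP). The achievable rates of UDCPs have been unknown since the work of Lindstr\"om \cite{Lin}.

The corner of the region, where $R_1=1$, is of particular interest. With vanishing error the second user retains rate $1/2$ there. For zero error, Kasami, Lin, Wei and Yamamura \cite{KLWY} achieved $1/4$ in 1983, and Wiman \cite{Wim} achieved $0.2563$ in 2017. The latter is still the value recorded in the recent account of Yu \cite{Yu}. The corner also has an algorithmic meaning. Austrin, Kaski, Koivisto and Nederlof \cite{AKKN16} observed that a Subset Sum instance with many distinct sums and one very popular sum yields an unbalanced UDCP; see also \cite{JSS}. Can the second user exceed Wiman's rate, and which property of a code decides how far it can go?

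In this article, we answer the first question in the affirmative, and the second for a natural class of codes. We confine the second codebook to a level set of an integer matrix $M$. Applying $M$ to the channel output then reveals the image under $M$ of the first user's codeword. The second user pays for this constraint with the min-entropy of the image, whereas the receiver gains its Shannon entropy. In section \ref{Sec:Coset} we prove that the difference of the two is exactly the quantity to be maximized.

We build the matrix in three stages. The first stage ties the coordinates together in pairs, and gives $1/4$. The second fixes the number of ones in short blocks of pairs, and gives $0.25639\ldots$ for the best block length we found. These two stages, presented in section \ref{Sec:StagesIandII}, reproduce the rates of \cite{KLWY} and \cite{Wim}, and we claim no novelty for them. Their checks act on disjoint groups of coordinates, so the entropies can be computed exactly.

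The third stage, presented in section \ref{Sec:StageIII}, is new. It adds linearly many long checks with heavily overlapping supports. Two difficulties arise. The entropy of the overlapping checks has to be bounded below to within a few hundredths of a bit per check. Moreover, the same matrix must have a large level set. We address the first by bounding the entropy through a collision probability with a quadratic exponential weight. We address the second by comparing the expectations of this collision probability and of the size of the level set. Counting competing inputs by their overlap with the true input is familiar from decoding of pooled data \cite{ERKZJ}, and the comparison of expectations is a form of planting \cite{AC}. The use of a linear map to cancel one summand from a sum goes back to K\"orner and Marton \cite{KM}.

Other work on this channel concerns converses and the sum rate. At the corner, upper bounds of $0.4921$, $0.4798$ and $0.4228$ were proved in \cite{UL}, \cite{OS} and \cite{AKKN18} respectively, and the last was sharpened in \cite{YAC}. The sum rate is bounded below in \cite{MO,BNOWW,Yu} and above in \cite{Zha,Yu}. The constructions in those papers have nearly balanced rates and do not bear on the corner.

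Our contribution is a new largest achievable corner point, together with a characterization of what integer coset codes can achieve there. The numerical gain is small, and we do not determine the corner point. All constants in the proof are explicit and can be checked with a calculator.

\section{Preliminaries: Notation and Estimates}
\label{Sec:Preliminaries}
\subsection{Notation}
\begin{itemize}
\item $\log$ has base $2$ and $\ln$ has base $e$. Entropies are in bits, except in the proof of theorem \ref{Thm:Main}, where they are in nats. The binary entropy function is $h$.
\item The min-entropy of a discrete random variable $Y$ is $H_\infty(Y):=-\log\max_y P(Y=y)$.
\item $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and norm, and $e_i$ is the $i$th unit vector.
\item For an integer matrix $M$ with $n$ columns, a \emph{fiber} of $M$ is a nonempty set $\{x\in\{0,1\}^n:Mx=s\}$.
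\item $\psi(u):=(1+u)\ln(1+u)-u$ for $u\ge0$.
\end{itemize}

\subsection{Estimates}
\begin{lemma}
\label{Lem:Bennett}
Let $W_1,\dots,W_m$ be independent hypergeometric random variables whose variances sum to at most $v>0$. For $x\ge0$,
\[
P\Big(\sum_b (W_b-\E W_b)\ge x\Big)\le e^{-v\psi(x/v)}.
\]
\end{lemma}
A hypergeometric random variable is distributed as a sum of independent Bernoulli variables \cite{VM}. Lemma \ref{Lem:Bennett} is therefore an instance of Bennett's inequality \cite{Ben}.

\begin{lemma}
\label{Lem:Local}
(i) For even $\Delta$, $2^{-\Delta}\binom{\Delta}{\Delta/2}\ge\sqrt{2/(\pi(\Delta+1))}$.

(ii) Let $I(x):=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-x(1-\cos\theta)}d\theta$. Then $I(x)\le1$ for $x\ge0$, and $I(x)\le1.0007\,(2\pi x)^{-1/2}$ for $x\ge400$.
\end{lemma}
\begin{IEEEproof}
Part (i) is Wallis' inequality. For (ii), substitute $y=1-\cos\theta$ to get
\[
I(x)=\frac1\pi\int_0^2 \frac{e^{-xy}}{\sqrt{y(2-y)}}\,dy .
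\]
On $[0,1]$ we have $(1-y/2)^{-1/2}\le1+y/2$, and the range $[1,2]$ contributes at most $e^{-x}/2$. Hence $I(x)\le(2\pi x)^{-1/2}(1+\frac1{4x})+e^{-x}/2$.
\end{IEEEproof}

\section{Adder channel: Definitions, largest known corner point}
\label{Sec:Definitions}
\begin{definition}
Sets $A,B\subseteq\{0,1\}^n$ form a UDCP of length $n$ if $(a,b)\mapsto a+b\in\Z^n$ is injective on $A\times B$.
\end{definition}

\begin{definition}
A rate $R$ is achievable at the corner if, for every $\eta>0$, there is a UDCP of some length $n$ with $|A|\ge2^{(1-\eta)n}$ and $|B|\ge2^{(R-\eta)n}$. The supremum of such rates is $R^*$.
\end{definition}

In this notation, the construction of \cite{Wim} gives $R^*\ge0.2563$, and \cite{AKKN18} gives $R^*\le0.4228$. We work with the following class of codes.

\begin{definition}
Sets $A,B\subseteq\{0,1\}^n$ form an \emph{integer coset pair} if some integer matrix $M$ is injective on $A$ and constant on $B$. The supremum of the rates achievable at the corner by integer coset pairs is $R^*_c$.
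\end{definition}

An integer coset pair is a UDCP. Indeed, $a+b=a'+b'$ implies $Ma=Ma'$, hence $a=a'$ and $b=b'$. Therefore $R^*\ge R_c^*$.

\section{The corner point of integer coset codes}
\label{Sec:Coset}
\begin{definition}
Let $M$ be an integer matrix with $n$ columns and let $X$ be uniform on $\{0,1\}^n$. The \emph{surplus} of $M$ is
\[
\sigma(M):=\frac{H(MX)-H_\infty(MX)}{n}.
\]
\end{definition}

\begin{thm}
\label{Thm:Coset}
$R_c^*=\sup_M\sigma(M)$. Moreover, if $R<\sigma(M)$, then for every sufficiently large $\ell$ there is a $w\in\Z^\ell$ such that (i) at least $2^{\ell-1}$ fibers of $w$ are singletons, and (ii) some fiber of $w$ has at least $2^{R\ell}$ elements.
\end{thm}

The direct part is a standard hashing argument. After $M$ is applied, a typical word of the first user is confined to about $2^{n-H(MX)}$ candidates per copy of $M$. One more random check separates these candidates. It reduces the second codebook, which starts with $2^{n-H_\infty(MX)}$ words per copy, by about the same factor.

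\begin{IEEEproof}
Let $F$ be a largest fiber of $M$, so that $|F|=2^{n-H_\infty(MX)}$. Fix $\epsilon>0$ and let $M_t$ be the direct sum of $t$ copies of $M$. For uniform $a\in\{0,1\}^{nt}$, the logarithm of the size of the fiber of $M_t$ through $a$ is a sum of $t$ independent terms, each of mean $n-H(MX)$. Put
\[
\nu:=\lceil t(n-H(MX)+\epsilon)\rceil .
\]
For large $t$, at least three quarters of all $a$ lie in a fiber of size at most $2^\nu$.

Append to $M_t$ a row $v$ with independent entries, uniform on $\{0,\dots,2^{\nu+2}-1\}$. For $a\ne a'$ we have $P(\ip{v}{a}=\ip{v}{a'})\le2^{-\nu-2}$. Each of the above words $a$ is therefore alone in its new fiber with probability at least $3/4$. Fix a $v$ for which at least $9/16$ of all words are alone in their fibers. The row $v$ takes at most $nt\,2^{\nu+2}$ values on $F^t$, so some new fiber has at least
\[
\frac{|F|^t}{nt\,2^{\nu+2}}=2^{t(n\sigma(M)-\epsilon)-O(\log t)}
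\]
elements.

To reach an arbitrary length $\ell$, add fewer than $n$ coordinates, each with a row that reveals it. Finally, multiply the $j$th row by $Q^j$ for a large integer $Q$ and add the rows. The resulting vector $w$ has the same fibers. This proves (i) and (ii) when $\epsilon$ is small. Taking $A$ to be the union of the singleton fibers and $B$ the large fiber gives $R_c^*\ge\sigma(M)$.

For the converse, let $M$ be injective on $A$ and constant on $B$, where $|A|\ge2^{(1-\eta)n}$, $|B|\ge2^{(R-\eta)n}$ and $\eta\le1/4$. Marton's inequality \cite{Mar} states that a distribution at relative entropy $D$ nats from the uniform one can be coupled to it with expected Hamming distance at most $\sqrt{nD/2}$. We may thus couple $X$ with a vector $X_A$, uniform on $A$, so that $Z:=X-X_A$ has at most $n\sqrt\eta$ nonzero entries on average. Then $H(Z)\le n(h(\sqrt\eta)+\sqrt\eta)$.

The pair $(MX,Z)$ determines $MX_A$, hence $X_A$, hence $X$. So $H(MX)\ge n-H(Z)$. Since $H_\infty(MX)\le n-\log|B|$, we obtain
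\[
\sigma(M)\ge R-\eta-h(\sqrt\eta)-\sqrt\eta .
\]
Letting $\eta\to0$ completes the proof.
\end{IEEEproof}

\section{Stages I and II: Checks with disjoint supports}
\label{Sec:StagesIandII}
\begin{example}[Stage I]
For $M=(1,-1)$ we have $H(MX)=3/2$ and $H_\infty(MX)=1$. Thus $\sigma(M)=1/4$, the rate of \cite{KLWY}.
\end{example}

\begin{example}[Stage II]
\label{Ex:StageII}
Let $k$ be even. Take $N=km$ pairs of coordinates $(x_i,x_i')$, grouped into $m$ blocks of $k$ pairs. The checks are $x_i-x_i'$ for every pair, and $\sum_i x_i$ over every block. Let $U$ denote their values on a uniform input.

Call a pair \emph{active} if $x_i=x_i'$. The pair checks have entropy $3N/2$. They reveal which pairs are active, and they reveal the inactive pairs completely. If a block has $K$ active pairs, its sum is then a known shift of a $\mathrm{Bin}(K,\frac12)$ variable. Hence
\[
H(U)=\frac{3N}2+m\,h_k,\qquad h_k:=\sum_{K=0}^k2^{-k}\binom kK H\big(\mathrm{Bin}(K,\tfrac12)\big).
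\]
Let $B_0$ be the set of words in which every pair is active and every block has $\sum_ix_i=k/2$. This is a fiber of size $\binom k{k/2}^m$. The surplus is therefore at least
\begin{equation}
\label{Eqn:SigmaK}
\sigma_k:=\frac14+\frac{h_k+\log\binom k{k/2}-k}{2k}.
\end{equation}
Table \ref{Table:Entropies} gives $h_{10}=2.15071\ldots$ and $h_{12}=2.29543\ldots$, and so
\[
\sigma_{10}=0.25639\ldots,\qquad \sigma_{12}=0.256132\ldots.
\]
The first value agrees with the rate of \cite{Wim} to the four places reported.
\end{example}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$K$&1&2&3&4&5&6\\\hline
Entropy&1&1.5&1.811278&2.030639&2.198192&2.333362\\\hline\hline
$K$&7&8&9&10&11&12\\\hline
Entropy&2.446640&2.544198&2.629928&2.706429&2.775521&2.838529\\\hline
\end{tabular}
\end{center}
\caption{Entropy of $\mathrm{Bin}(K,\frac12)$ in bits}
\label{Table:Entropies}
\end{table}

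\section{Stage III: Sparse checks with overlapping supports}
\label{Sec:StageIII}
\begin{thm}
\label{Thm:Main}
There is an integer matrix $M$ with $\sigma(M)>0.2566$. Consequently $R^*>0.2566$.
\end{thm}

We first indicate, informally, why further checks should help. Consider a check with $\Delta$ entries equal to $\pm1$, in distinct blocks. Fixing its value costs the second user about $\frac12\log(\pi\Delta/2)$ bits. Suppose that, given $U$, each bit $x_i$ retains on average a fraction $\rho$ of its variance. The check then has conditional entropy about $\frac12\log(\pi e\rho\Delta/2)$, so the surplus increases whenever $\rho>1/e$.

Blocks of length $12$ have $\rho\approx5/12$. They start slightly below blocks of length $10$, but leave more to be gained. The proof shows that enough of this gain survives when the number of checks is proportional to $N$.

\begin{IEEEproof}
We use example \ref{Ex:StageII} with $k=12$. Let $m\to\infty$ through multiples of $125$, and set
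\[
N:=12m,\qquad d:=0.024N,\qquad \Delta:=10^6,\qquad \tau:=\sqrt{2.11/\Delta}.
\]

\emph{The ensemble.} A \emph{free row} is a random vector $z=\sum_{j=1}^\Delta s_je_{i_j}\in\Z^N$. The positions $i_j$ are uniform on $\{1,\dots,N\}$, the signs $s_j$ are uniform on $\{\pm1\}$, and all are independent. A row is \emph{admissible} if its positions lie in distinct blocks. Let $z_1,\dots,z_d$ be independent free rows conditioned to be admissible. The matrix $M$ consists of the checks of example \ref{Ex:StageII} and the checks $\ip{z_c}{x}$, $c=1,\dots,d$.

For an input word, put $\xi_i:=2x_i-1$ if pair $i$ is active, and $\xi_i:=0$ otherwise. Given $U$, the new checks carry the same information as
\[
Y:=(\ip{z_c}{\xi})_{c=1}^d .
\]
Let $S(M)$ be the fraction of words of $B_0$ with $Y=0$. These words lie in one fiber of $M$. By the computation leading to (\ref{Eqn:SigmaK}),
\begin{equation}
\label{Eqn:Reduction}
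\sigma(M)\ge\sigma_{12}+\frac{H(Y|U)+\ln S(M)}{2N\ln2},
\end{equation}
where $H(Y|U)$ is in nats. Every word of $B_0$ has $\xi\in\{\pm1\}^N$, and the signs of a row are independent of its positions. Lemma \ref{Lem:Local}(i) therefore gives
\begin{equation}
\label{Eqn:FirstMoment}
\E_M S(M)=\Big(2^{-\Delta}\binom{\Delta}{\Delta/2}\Big)^d\ge\Big(\frac2{\pi(\Delta+1)}\Big)^{d/2}.
\end{equation}

\emph{The input given $U$.} Consider a block with $K$ active pairs, on which the entries of $\xi$ sum to $t$. Both $K$ and $t$ are functions of $U$. Given $U$, the blocks are independent, and within each block all arrangements of the signs on the active pairs are equally likely.

Let $\mu:=\E[\xi|U]$ and $r:=\xi-\mu$. Then $\mu_i=t/K$ on the active pairs of the block, and $|r_i|\le2$. The block contributes $K-t^2/K$ to $\|r\|^2$, or $0$ if $K=0$. In particular, $\|r\|^2$ is a function of $U$. Since $K\sim\mathrm{Bin}(12,\frac12)$ and $\E[t^2|K]=K$, symmetry within a block gives
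\begin{equation}
\label{Eqn:Rho}
\E r_i^2=\rho:=\frac{\E\max\{K-1,0\}}{12}=\frac{5+2^{-12}}{12}=0.416687\ldots
\end{equation}
for every $i$.

Let $\xi'$ be a conditionally independent copy of $\xi$ given $U$, with corresponding $r'$ and $Y'$. Let $W_b$ count the positions of block $b$ at which $\xi_i=\xi_i'=1$. Given $U$, the $W_b$ are independent and hypergeometric, and
\begin{equation}
\label{Eqn:Overlap}
\ip{r}{r'}=4\sum_b\big(W_b-\E[W_b|U]\big).
\end{equation}
We have $16\Var(W_b|U)=(K-t^2/K)^2/(K-1)$ for $K\ge2$, and the variance is zero for $K\le1$. Using $\E[t^4|K]=3K^2-2K$, the mean of this expression given $K\ge 2$ is $K-1+2/K$. Averaging over $K$ gives $16\,\E\Var(W_b|U)=5.3663\ldots$.

Let $\mathcal T$ be the event that $U$ satisfies the following conditions:
\begin{enumerate}
\item[(T1)] $0.4166N\le\|r\|^2\le0.4167N$;
\item[(T2)] $\sum_b\Var(W_b|U)\le0.028N$;
\item[(T3)] given $U$, the vector $\xi$ has at least $e^{0.2139N}$ possible values.
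\end{enumerate}
After taking a logarithm in (T3), each condition concerns a sum of $m$ independent, identically distributed block terms. Divided by $N$, the three means are $\rho$, $0.02794\ldots$ and $(\frac12-\frac{h_{12}}{12})\ln2=0.21398\ldots$. Hence $P(\mathcal T)\to1$. The event $\mathcal T$ does not depend on the rows $z_c$.

\emph{A weighted collision bound.} With $G$ a standard Gaussian variable, define
\[
\omega(u):=\E\big[e^{\tau Gu}\,1_{\{|G|\le10\}}\big],\qquad \Omega:=\prod_{c=1}^d\omega(\ip{z_c}{r}),
\]
and, for fixed $M$,
\[
\Psi(M):=\E\big[1_{\{Y'=Y\}}\,\Omega\,\big|\,\mathcal T\big]>0 .
\]
Let $p:=P(Y'=Y|\xi,U)$, so that $H(Y|U)=\E[-\ln p]$. Jensen's inequality gives
\[
\E[-\ln p\,|\,\mathcal T]=\E[\ln\Omega\,|\,\mathcal T]-\E[\ln(p\Omega)\,|\,\mathcal T]\ge\E[\ln\Omega\,|\,\mathcal T]-\ln\Psi(M).
\]
Both $|\ln p|$ and $|\ln\Omega|$ are $O(N)$, uniformly in $M$, because $p\ge2^{-N}$ and $|\ip{z_c}{r}|\le2\Delta$. Removing the conditioning on $\mathcal T$ from their expectations thus costs $o(N)$. In appendix \ref{Sec:AppOmega}, we prove that $\E\ln\omega(\ip{z}{r})\ge0.4394$ for every admissible row $z$. Therefore, uniformly over all $M$ in the ensemble,
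\begin{equation}
\label{Eqn:Entropy}
H(Y|U)\ge0.4394\,d-\ln\Psi(M)-o(N).
\end{equation}
In appendices \ref{Sec:AppRow} and \ref{Sec:AppPsi}, we prove that
\begin{equation}
\label{Eqn:Psi}
\E_M\Psi(M)\le\kappa_0^{\,d}\,e^{0.000677N+o(N)},\qquad \kappa_0:=\frac{1.0007}{\sqrt{0.233296\,\pi\Delta}}.
\end{equation}

\emph{Choice of the matrix.} Since $\Psi$ is positive, some $M$ in the ensemble satisfies
\[
\frac{S(M)}{\Psi(M)}\ge\frac{\E_M S(M)}{\E_M\Psi(M)} .
\]
Otherwise, multiplying by $\Psi(M)$ and averaging would give $\E_MS<\E_MS$. Note also that
\[
\tfrac12\ln\frac{2}{\pi(\Delta+1)}-\ln\kappa_0=\tfrac12\ln\frac{0.466592\,\Delta}{\Delta+1}-\ln1.0007\ge-0.3819 .
\]
For this $M$, (\ref{Eqn:FirstMoment}), (\ref{Eqn:Entropy}) and (\ref{Eqn:Psi}) yield
\[
H(Y|U)+\ln S(M)\ge(0.4394-0.3819)\,d-0.000677N-o(N)=0.000703N-o(N).
\]
Substituting in (\ref{Eqn:Reduction}),
\[
\sigma(M)\ge0.256132+\frac{0.000703}{2\ln2}-o(1).
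\]
The right side exceeds $0.25663$ for large $m$. Theorem \ref{Thm:Coset} now gives $R^*\ge R_c^*>0.2566$.
\end{IEEEproof}

\begin{remark}
Theorems \ref{Thm:Coset} and \ref{Thm:Main} have the following consequence for Subset Sum. For every sufficiently large $\ell$, there are integers $w_1,\dots,w_\ell$ such that at least half of all subsets have a sum shared with no other subset, while a single sum is attained by at least $2^{0.2566\ell}$ subsets. In particular, the first codebook can be taken to contain half of the cube.
\end{remark}

\section{Concluding Remarks}
\label{Sec:Conclusion}
We raised the largest known zero-error rate at the corner of the binary adder channel from $0.2563$ to $0.2566$. The constants of stage III were chosen to keep the verification short, and we do not expect them to be optimal. Two questions remain. The first is the value of $\sup_M\sigma(M)$, which is a question about linear images of uniform bits alone. The second is whether $R^*$ exceeds this value, that is, whether codes other than integer coset pairs do better at the corner.

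\appendices
\section{A lower bound on $\E\ln\omega(\ip{z}{r})$}
\label{Sec:AppOmega}
Fix an admissible row $z$ and put $V:=\tau\ip{z}{r}$. Completing the square gives
\[
\omega(u)=e^{\tau^2u^2/2}\,P(|G+\tau u|\le10).
\]
For $|\tau u|\le6$, the probability is at least $P(|G|\le4)\ge e^{-10^{-4}}$. For every $u$, symmetry of $G$ gives $\omega(u)\ge P(|G|\le10)\ge e^{-10^{-4}}$. Hence
\begin{equation}
\label{Eqn:OmegaPointwise}
\ln\omega(\ip{z}{r})\ge\tfrac12V^2\,1_{\{|V|\le6\}}-10^{-4}.
\end{equation}
The $\Delta$ terms of $\ip{z}{r}$ come from distinct blocks. They are therefore independent, and each is centered, bounded by $2$ in absolute value, and of variance $\rho$. So $\E V^2=2.11\rho\ge0.8792$.

From $e^y\le1+y+\frac12y^2e^{|y|}$ we get
\[
\E\cosh(6V)\le\exp\big(18\cdot2.11\,\rho\,e^{12\tau}\big)\le e^{17}.
\]
For $|v|\ge6$ we have $v^2\le36\cosh(6v)/\cosh36$. Thus $\E[V^21_{\{|V|>6\}}]\le72e^{-19}<10^{-6}$. Taking expectations in (\ref{Eqn:OmegaPointwise}) gives $\E\ln\omega(\ip{z}{r})\ge0.4394$.

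\section{An upper bound on the contribution of one row}
\label{Sec:AppRow}
Fix a value of $U$ in $\mathcal T$ and two vectors $\xi,\xi'$ consistent with it. Recall that $\|r\|=\|r'\|$, and define
\[
q:=\frac{\ip{r}{r'}}{\|r\|^2},\qquad \delta:=\frac{\xi-\xi'}2\in\{0,\pm1\}^N,\qquad \bar r:=\frac{r+r'}2 .
\]
Let $\gamma N$ be the number of positions at which $\xi$ and $\xi'$ differ. Then
\begin{equation}
\label{Eqn:Gamma}
\gamma N=\|\delta\|^2=\frac{1-q}2\,\|r\|^2,\qquad \|\bar r\|^2=\frac{1+q}2\,\|r\|^2 .
\end{equation}
For a free row $z$, put
\[
\kappa(\xi,\xi'):=\E_z\big[1_{\{\ip{z}{\delta}=0\}}\,\omega(\ip{z}{r})\big].
\]

\begin{lemma}
\label{Lem:Row}
We always have $\kappa(\xi,\xi')\le0.12^{-1/2}$. If $q\le0.998$, then
\[
\kappa(\xi,\xi')\le\kappa_0\Big[(1-q)\big(1-\tfrac{11}{14}q\big)\Big]^{-1/2}.
\]
\end{lemma}
\begin{IEEEproof}
When $\ip{z}{\delta}=0$ we have $\ip{z}{r}=\ip{z}{\bar r}$. The variable $\ip{z}{\delta}$ is an integer, and the $\Delta$ entries of a free row are independent. Fourier inversion therefore gives
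\begin{equation}
\label{Eqn:Fourier}
\kappa(\xi,\xi')=\E_G\Big[1_{\{|G|\le10\}}\,\frac1{2\pi}\int_{-\pi}^\pi\varphi(\tau G,\theta)^\Delta\,d\theta\Big],
\end{equation}
where
\[
\varphi(g,\theta):=\frac1N\sum_{i=1}^N\cosh(g\bar r_i+\mathrm i\theta\delta_i).
\]
If $\delta_i\ne0$, then $\bar r_i=-\mu_i$, and this value is the same for all such $i$ in a block. Also, $\delta$ sums to zero on every block. The imaginary parts thus cancel block by block, and
\[
\varphi(g,\theta)=\frac1N\sum_i\cosh(g\bar r_i)-\frac{1-\cos\theta}N\sum_{i:\delta_i\ne0}\cosh(g\bar r_i).
\]
For $|g|\le10\tau$ we have $1\le\cosh(g\bar r_i)\le\cosh(20\tau)\le1.0005$. By (T1) and (\ref{Eqn:Gamma}), $\gamma\le0.4167$, so $\varphi(g,\theta)>0$. Using $\cosh y\le1+\frac12y^2\cosh y$ and $1+y\le e^y$, we obtain
\[
0<\varphi(g,\theta)\le\exp\Big(\frac{1.0005\,g^2\|\bar r\|^2}{2N}-\gamma(1-\cos\theta)\Big).
\]
Again by (T1) and (\ref{Eqn:Gamma}), $1.0005\,\tau^2\Delta\|\bar r\|^2/N\le0.44(1+q)$. Substituting in (\ref{Eqn:Fourier}) and dropping the indicator,
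\[
\kappa(\xi,\xi')\le I(\Delta\gamma)\;\E\, e^{0.22(1+q)G^2}=\frac{I(\Delta\gamma)}{\sqrt{0.56-0.44q}} .
\]
The first claim follows from $I\le1$ and $q\le1$. If $q\le0.998$, then $\Delta\gamma\ge0.4166\,\Delta(1-q)/2\ge400$. The second claim then follows from lemma \ref{Lem:Local}(ii) and $0.4166\cdot0.56=0.233296$.
\end{IEEEproof}

\section{An upper bound on $\E_M\Psi(M)$}
\label{Sec:AppPsi}
A free row is admissible with probability at least $1-\Delta^2/m$. The rows are independent, and $Y'=Y$ means that $\ip{z_c}{\delta}=0$ for every $c$. Hence
\[
\E_M\Psi(M)\le(1-\Delta^2/m)^{-d}\;\E\big[\kappa(\xi,\xi')^d\,\big|\,\mathcal T\big].
\]
The prefactor is bounded, since $d=0.288m$.

Fix $U$ in $\mathcal T$. By (\ref{Eqn:Gamma}), $q$ takes at most $N+1$ values. To prove (\ref{Eqn:Psi}), it suffices to show that each value contributes at most $\kappa_0^de^{0.000677N}$ to $\E[\kappa(\xi,\xi')^d|U]$. We distinguish three cases.

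\emph{Case 1: $q\le0$.} Lemma \ref{Lem:Row} gives $\kappa(\xi,\xi')\le\kappa_0$, which is enough.

\emph{Case 2: $0<q\le0.998$.} By (\ref{Eqn:Overlap}) and (T1), this value of $q$ requires
\[
\sum_b(W_b-\E[W_b|U])\ge0.10415\,qN .
\]
By (T2) and lemma \ref{Lem:Bennett}, its probability is at most $e^{-N\Lambda(q)}$, where
\[
\Lambda(q):=0.028\,\psi(3.7196\,q).
\]
By lemma \ref{Lem:Row}, $\kappa(\xi,\xi')^d\le\kappa_0^de^{Nf(q)}$, where
\[
f(q):=-0.012\ln\Big[(1-q)\big(1-\tfrac{11}{14}q\big)\Big].
\]
It remains to show that $J:=f-\Lambda$ is at most $0.000677$ on $[0,0.998]$.

On $[0,\frac12]$ we have $f''\le0.069$ and $\Lambda''\ge0.135$, so $J$ is concave there. Direct evaluation gives
\[
J(0.065)<0.0006763,\qquad 0<J'(0.065)<0.00023,\qquad J'(0.066)<0 .
\]
The maximum over $[0,\frac12]$ is thus attained in $[0.065,0.066]$, and it is less than $0.000677$.

On $[\frac12,0.998]$ both $f$ and $\Lambda$ are increasing, and
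\[
f(0.8)<0.032<\Lambda(0.5),\qquad f(0.98)<0.07<\Lambda(0.8),\qquad f(0.998)<0.097<\Lambda(0.98).
\]
Hence $J<0$ on this interval.

\emph{Case 3: $q>0.998$.} Here $\gamma<0.00042$. The vector $\xi'$ is obtained from $\xi$ by changing fewer than $0.00042N$ signs, which leaves at most $e^{0.0037N}$ possibilities. By (T3), the probability of this case is at most $e^{-0.2102N}$. Lemma \ref{Lem:Row} gives $\kappa(\xi,\xi')/\kappa_0\le2472$. Since $0.024\ln2472<0.188$, the contribution is less than $\kappa_0^d$.

This proves (\ref{Eqn:Psi}).

\begin{thebibliography}{99}
\bibitem{Lin} B. Lindstr\"om, ``Determination of two vectors from the sum,'' \emph{J. Combin. Theory}, vol. 6, pp. 402--407, 1969.
\bibitem{KLWY} T. Kasami, S. Lin, V. K. Wei, and S. Yamamura, ``Graph theoretic approaches to the code construction for the two-user multiple-access binary adder channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, no. 1, pp. 114--130, 1983.
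\bibitem{Wim} M. Wiman, ``Improved constructions of unbalanced uniquely decodable code pairs,'' thesis, KTH Royal Institute of Technology, 2017.
\bibitem{Yu} L. Yu, ``A continuous projection converse and a weighted construction for uniquely decodable code pairs,'' arXiv:2609.33625, 2026.
\bibitem{AKKN16} P. Austrin, P. Kaski, M. Koivisto, and J. Nederlof, ``Dense Subset Sum may be the hardest,'' in \emph{Proc. STACS}, 2016, arXiv:1508.06019.
\bibitem{JSS} V. Jain, A. Sah, and M. Sawhney, ``Anticoncentration versus the number of subset sums,'' arXiv:2101.07726, 2021.
\bibitem{ERKZJ} A. El Alaoui, A. Ramdas, F. Krzakala, L. Zdeborov\'a, and M. I. Jordan, ``Decoding from pooled data: Sharp information-theoretic bounds,'' \emph{SIAM J. Math. Data Sci.}, vol. 1, no. 1, 2019.
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, ``Algorithmic barriers from phase transitions,'' in \emph{Proc. FOCS}, 2008.
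\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, pp. 219--221, 1979.
\bibitem{UL} R. Urbanke and Q. Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 1998.
\bibitem{OS} O. Ordentlich and O. Shayevitz, ``An upper bound on the sizes of multiset-union-free families,'' \emph{SIAM J. Discrete Math.}, vol. 30, no. 2, pp. 1032--1045, 2016.
\bibitem{AKKN18} P. Austrin, P. Kaski, M. Koivisto, and J. Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 2, pp. 1368--1373, 2018.
\bibitem{YAC} L. Yu, V. Anantharam, and J. Chen, ``Graphs of joint types, noninteractive simulation, and stronger hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, no. 4, pp. 2287--2308, 2024.
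\bibitem{MO} M. Mattas and P. R. J. \"Osterg{\aa}rd, ``A new bound for the zero-error capacity region of the two-user binary adder channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 9, pp. 3289--3291, 2005.
\bibitem{BNOWW} J. Balogh, T. Nguyen, P. R. J. \"Osterg{\aa}rd, E. P. White, and M. C. Wigal, ``Improving uniquely decodable codes in binary adder channels,'' arXiv:2312.11723, 2023.
\bibitem{Zha} R. Zhang, ``Improved upper bound for Lindstr\"om's unique-sum problem,'' arXiv:2608.05762, 2026.
\bibitem{VM} V. A. Vatutin and V. G. Mikhailov, ``Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles,'' \emph{Theory Probab. Appl.}, vol. 27, no. 4, pp. 734--743, 1982.
\bibitem{Ben} G. Bennett, ``Probability inequalities for the sum of independent random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 57, pp. 33--45, 1962.
\bibitem{Mar} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, no. 3, pp. 445--446, 1986.
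\end{thebibliography}
\end{document}
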